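\documentclass[a4paper,reqno,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{maintheorem}{\sc Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
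\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\what}[1]{\widehat{#1}}

\begin{document}

\title[Finite duals, Ado's theorem and generic integrability]{Finite duals, Ado's theorem and the generic integrability of algebraic Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Lie-Rinehart algebra of finite dimension over the function field of a complex variety, the completed finite dual of its enveloping Hopf algebroid maps onto the convolution algebra exactly when Ado's theorem holds for it. We relate this property to the transcendental rank $\tau$ of the underlying foliation. If $\tau\leq 1$, there is always a faithful representation, and hence an integrating Lie groupoid over a dense Zariski open set. In contrast, every foliation with $\tau=2$ underlies an algebraic Lie algebroid which is integrable over no non-empty Zariski open set. The same phenomenon occurs for an explicit polynomial Poisson structure on $\C^3$. For an arbitrary foliation, we prove that the finite dual computes the foliated de Rham cohomology if and only if $\tau\leq 1$. The Appendix supplies the local Lefschetz theorem on which the negative results rely.
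\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

\subsection{Motivation and overview}

Let $X$ be a smooth connected affine variety over $\C$ with coordinate algebra $A$, and let $L$ be a Lie algebroid on $X$, that is, a Lie-Rinehart algebra which is finitely generated and projective over $A$. Its universal enveloping Hopf algebroid $\cU$ has two commutative duals. The convolution algebra $\cU^*$ is the ring of functions on the formal groupoid of $L$ \cite{Kapranov}. The finite dual $\cU^\circ$ of \cite{EG} is built from the matrix coefficients of the representations of $L$, and its spectrum is an affine groupoid scheme. El Kaoutit and Saracco proved in \cite[Theorem 4.3]{ES} that the evaluation map $\zeta\colon\cU^\circ\to\cU^*$ induces a morphism of complete Hopf algebroids
\[
\what{\zeta}\colon \what{\cU^\circ}\longrightarrow \cU^*,
\]
and they asked when it is a homeomorphism. Behind this question lies the problem, pursued further in \cite{AES}, of integrating $L$ by means of its representations.

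The finite dual is usually too large. This was seen for the one-dimensional Lie algebra in \cite{ES2}, and it happens whenever the anchor is non-zero (Proposition \ref{prop:never}). For integration, what matters is whether it is large enough, that is, whether $\what\zeta$ is onto. This is the form that Ado's theorem takes for $L$ and, as for Lie algebras, it implies Lie's third theorem. For zero anchor, Ado's theorem is classical over a field and has versions over principal ideal domains, due to Churkin and Weigel (see \cite{Zozaya}). For a general anchor it cannot hold over the whole of $X$, because of the non-integrable Lie algebroids of Almeida and Molino \cite{AM}, which have algebraic counterparts. By the work of Crainic and Fernandes \cite{CF}, the obstructions to integrability come from the second homotopy groups of the leaves.

Algebraic geometry has a standard way to dispose of second homotopy groups: by a theorem of Artin \cite{Artin}, a smooth variety has a basis of aspherical Zariski open sets. The natural form of the problem is therefore the generic one.
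\begin{quote}
\emph{Does every algebraic Lie algebroid acquire a faithful representation, or at least an integrating Lie groupoid, once a suitable hypersurface has been removed from its base?}
\end{quote}
Our aim is to answer this question. The answer is positive if the leaves are algebraic, or one dimension away from being so, and it is negative in general. We know of no earlier example of an algebraic Lie algebroid which stays non-integrable on every Zariski open set.

\subsection{Description of the main results}

Let $K$ be the function field of a complex variety and let $L$ be a finite-dimensional Lie-Rinehart algebra over $K$. The image $\cF$ of the anchor is the \emph{foliation} of $L$, and its kernel is the \emph{isotropy} of $L$. The \emph{transcendental rank} $\tau(\cF)$ is the rank of $\cF$ minus the largest dimension of an algebraic subvariety tangent to $\cF$ through a very general point. We call $L$ \emph{generically integrable} if it comes from a Lie groupoid over some dense Zariski open set (see \S\ref{ssec:integrability}). Our main result, stated below as Theorem \ref{thm:main}, is the following.

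\begin{maintheorem}\label{thm:A}
Let $\cF$ be a foliation on $K$.
\begin{enumerate}[label=(\roman*)]
\item If $\tau(\cF)\leq 1$, then every $L$ with foliation $\cF$ has a faithful finite-dimensional module. In particular, $\what\zeta$ is surjective and $L$ is generically integrable.
\item If $\tau(\cF)=2$, then there is an $L$ with foliation $\cF$ and one-dimensional isotropy which is not generically integrable. Its isotropy acts as zero on every finite-dimensional module, and $\what\zeta$ is not surjective.
\end{enumerate}
\end{maintheorem}

Part (i) covers all transitive Lie algebroids, all those with algebraic leaves, and all those over a surface. Since $\tau\leq2$ on a threefold, the two parts together determine the foliations of threefolds over which the theorems of Ado and Lie hold generically. In cohomology, the comparison between the two duals can be settled for foliations of any rank (Theorem \ref{thm:cohomology}).

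\begin{maintheorem}\label{thm:B}
Let $\cU$ be the enveloping Hopf algebroid of a foliation $\cF$ on $K$. The canonical maps
\[
\Ext^i_{\cU^\circ}(K,V)\longrightarrow H^i(\cF,V)
\]
are bijective for all $i$ and all finite-dimensional modules $V$ if and only if $\tau(\cF)\leq1$.
\end{maintheorem}

Both parts of Theorem \ref{thm:A} can be observed in a single family of Poisson structures (Theorem \ref{thm:poisson}). Let $p(x)$ be the Taylor polynomial of degree four of $\log x$ at $x=1$, and for $\lambda\in\C$ set
\begin{equation}\label{eq:poisson}
\Pi_\lambda=(y-1)\big(z-p(x)\big)\,\big(x\partial_x+\partial_z\big)\wedge\big(y\partial_y+\lambda\partial_z\big).
\end{equation}

\begin{maintheorem}\label{thm:C}
The cotangent Lie algebroid of $\Pi_\lambda$ is generically integrable if and only if $\lambda\in\Q$. Thus, for $\lambda\notin\Q$, no non-empty Zariski open subset of $(\C^3,\Pi_\lambda)$ admits a symplectic groupoid.
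\end{maintheorem}

The positive results combine two known ideas. One is the link between Ado's theorem and the effacement of cohomology classes in finite-dimensional modules, studied for Lie algebras by Hochschild \cite{Hochschild}. The other is the fibration argument of Beilinson \cite[\S2]{Beilinson}, to whom the case $\cF=\Der_\C(K)$ of Theorem \ref{thm:B} is due. For a different comparison between differential Galois theory and the topology of foliations, not used here, see \cite{Ayoub}.

For the negative results we need spheres in the leaves which survive the removal of an \emph{arbitrary} hypersurface $D$. We construct a leafwise form whose iterated residue is a non-constant function on a subvariety $\Sigma$. Near a tangency of $\Sigma$ with the foliation, several points of $\Sigma$ lie on one local leaf, and their residue tori are homotopic in the ambient complement of $D$. If $D$ cuts the leaf through the tangency point in a reduced hypersurface, then the nearby local leaves and the ambient space have the same fundamental group off $D$. The differences of the tori are then spherical. The key step, Proposition \ref{prop:reduced}, shows that a hypersurface can spoil this reducedness at all tangency points only if the leaves are covered by algebraic curves.

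\subsection{Notation and basic notions}

A \emph{function field} is a finitely generated extension $K$ of $\C$, and a \emph{model} of $K$ is a smooth irreducible affine variety with function field $K$. Finitely many objects defined over $K$ become regular on a small enough model. A point is \emph{very general} if it avoids a suitable countable union of proper subvarieties. The expression \emph{almost all} refers to Lebesgue measure.

Lie-Rinehart algebras $L$ over $K$ are assumed finite-dimensional. The anchor is $\omega\colon L\to\Der_\C(K)$, we write $\xi(a)$ for $\omega(\xi)(a)$, and $\fg=\mathrm{Ker}(\omega)$ is the isotropy. An \emph{$L$-module} is a $K$-vector space with a flat $L$-connection $\nabla$. In the conventions of \cite{ES} this is a right $\cU$-module, with $m\xi=-\nabla_\xi m$. A module is \emph{finite} if it is finite-dimensional, \emph{locally finite} if it is a union of finite submodules, and \emph{faithful} if $\nabla_\xi\neq0$ for all $\xi\neq0$. We denote by $H^\bullet(L,V)$ the cohomology of the complex $\mathrm{Hom}_K(\bigwedge^\bullet L,V)$ \cite{Rinehart}. It commutes with directed unions of modules.

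\section{Lie-Rinehart algebras over function fields and their finite duals}\label{sec:duals}

In this section we recall the transcendental rank, translate the surjectivity of $\what\zeta$ into a statement about modules, and collect the facts on integrability that will be needed.

\subsection{The transcendental rank of a foliation: Definition and examples}\label{ssec:rank}

A \emph{foliation} on $K$ is a $K$-subspace $\cF\subseteq\Der_\C(K)$ closed under the bracket. Its \emph{rank} is its dimension. On a small enough model it is an involutive subbundle of the tangent bundle, and we refer to its local analytic leaves as \emph{plaques}. If $\cF'$ is a foliation on a subfield $K'\subseteq K$, its \emph{pull-back} consists of the derivations of $K$ whose restriction to $K'$ belongs to $K\otimes_{K'}\cF'$.

\begin{definition}
The \emph{transcendental rank} $\tau(\cF)$ is the difference between the rank of $\cF$ and the largest dimension of an irreducible subvariety tangent to $\cF$ through a very general point. We call $\cF$ \emph{purely transcendental} if $\tau(\cF)$ equals its rank.
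\end{definition}

We shall use the following structure theorem, for which we refer to \cite[\S2]{LPT}: \emph{every foliation $\cF$ on $K$ is the pull-back of a purely transcendental foliation of rank $\tau(\cF)$ on a subfield of $K$.}

\begin{example}\label{ex:log}
Let $\cF_\lambda$ be the foliation on $\C(x,y,z)$ spanned by the commuting vector fields $x\partial_x+\partial_z$ and $y\partial_y+\lambda\partial_z$. On $\{xy\neq0\}$ it is defined by $dz=dx/x+\lambda\,dy/y$. If $\lambda=m/n$ is rational, the curves on which $x^ny^m$ and $z$ are constant are tangent to it, so $\tau(\cF_\lambda)\leq1$.

If $\lambda\notin\Q$, no algebraic curve in $\{xy\neq0\}$ is tangent to $\cF_\lambda$. Indeed, taking residues on the smooth projective model of such a curve gives $\mathrm{ord}(x)+\lambda\,\mathrm{ord}(y)=0$ at every point. Hence $x$ and $y$ would be constant, and then so would $z$. In this case $\tau(\cF_\lambda)=2$.
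\end{example}

\subsection{The completion of the finite dual and faithful modules}\label{ssec:zeta}

We follow \cite[\S4]{ES}. The finite dual $\cU^\circ$ is spanned by symbols $\overline{\varphi\otimes m}$, where $m$ belongs to a finite module $V$ and $\varphi\in V^*$, and $\zeta(\overline{\varphi\otimes m})(u)=\varphi(mu)$. It is filtered by the powers of the kernel $\cK$ of its counit. The convolution algebra $\cU^*$ is complete for the filtration in which $F_{n+1}\cU^*$ is the annihilator of the elements of order at most $n$.

\begin{proposition}\label{prop:onto}
The map $\what\zeta$ is surjective if and only if $L$ has a faithful finite module.
\end{proposition}

\begin{proof}
We have $\gr\,\cU=\Sym_K(L)$ by \cite[Theorem 3.1]{Rinehart}. As the characteristic is zero, $\gr\,\cU^*=\Sym_K(L^*)$ is generated in degree one. If $\gr_1\zeta\colon\cK/\cK^2\to L^*$ is onto, then so is $\gr\,\zeta$, and so is $\what\zeta$ by completeness. Conversely, if $\what\zeta$ is onto, then $\cU^\circ\to\cU^*/F_2\cU^*$ is onto. Since $\zeta$ respects counits, $\gr_1\zeta$ is onto as well.

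The image of $\gr_1\zeta$ is spanned by the functionals $\xi\mapsto\varphi(\nabla_\xi m)$. It equals $L^*$ exactly when no $\xi\neq0$ acts as zero on all finite modules. As $L$ is finite-dimensional, this means that some finite direct sum of finite modules is faithful.
\end{proof}

The finite modules form a Tannakian category over the field $C\subseteq K$ of constants of $L$. By \cite[Th\'eor\`eme 1.12]{Deligne}, the algebra $\cU^\circ$ is faithfully flat over $K\otimes_CK$, and its finite-dimensional comodules are the finite modules. We therefore write $\Ext^i_{\cU^\circ}$ for the Yoneda extension groups in the category of finite modules. Iterated connecting maps define natural maps
\[
\kappa^i\colon\Ext^i_{\cU^\circ}(K,V)\longrightarrow H^i(L,V),
\]
which are compatible with long exact sequences.

The next observation is not used in the sequel. It explains why we concentrate on surjectivity, and it rules out the possibility, raised in \cite[Remark 4.6]{ES}, that $\what\zeta$ is a homeomorphism for the Weyl algebra.

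\begin{proposition}\label{prop:never}
Let $A$ be a $\C$-algebra which is a domain and whose field of fractions $K$ is a function field. For a finitely generated and projective Lie-Rinehart algebra over $A$ with non-zero anchor, $\what\zeta$ is not a homeomorphism.
\end{proposition}

\begin{proof}
If it were, $\cU^\circ/\cK^2$ would be a quotient of some $\cU^*/F_n\cU^*$, and thus finitely generated over $A$ via the source. Choose $f\in A$ and $\xi_0$ with $\xi_0(f)\neq0$. For $\lambda\in\C$, let $A_\lambda$ be $A$ with the connection $\nabla_\xi=\omega(\xi)+\lambda\,\xi(f)$. If $K\otimes_AA_\lambda$ is trivial, then $\lambda$ is an eigenvalue of the derivation $-\omega(\xi_0)/\xi_0(f)$ of $K$. Eigenvectors with $\Q$-linearly independent eigenvalues are algebraically independent over $\C$, because their monomials have distinct eigenvalues. So the numbers $\lambda$ for which $K\otimes_AA_\lambda$ is trivial form a group of finite rank.

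Let $G$ be the isotropy group scheme of the finite dual over $K$. By the theorem of Deligne just quoted and by descent, a module on which $G$ acts trivially is trivial. The characters $\chi_\lambda$ of $G$ defined by the modules $A_\lambda$ therefore give quotient maps onto tori of arbitrarily large dimension. In characteristic zero such maps are injective on cotangent spaces. Hence the elements $\chi_\lambda-1$ span an infinite-dimensional subspace of the cotangent space of $G$ at the unit. They all come from $\cK/\cK^2$, which is a contradiction.
\end{proof}

\subsection{Generic integrability and monodromy groups}\label{ssec:integrability}

On a small enough model, $L$ extends to a holomorphic Lie algebroid, and any two extensions agree on a dense Zariski open set. We say that $L$ is \emph{generically integrable} if, on some model, the underlying real Lie algebroid is that of a Lie groupoid, which need not be Hausdorff. Integrability passes to open subsets. We shall use the following known facts.
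\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} A Lie subalgebroid of an integrable Lie algebroid is integrable \cite{MM}.
\item\label{I2} The monodromy groups of an integrable Lie algebroid are discrete \cite[Theorem 4.1]{CF}.
\item\label{I3} For the central extension of a regular foliation by a closed leafwise $2$-form $\varpi$, the monodromy group at a point consists of the integrals of $\varpi$ over the $2$-spheres in its leaf \cite[\S3]{CF}.
\item\label{I4} For a regular real Poisson manifold, the monodromy group at a point consists of the transverse differentials of the symplectic areas of the $2$-spheres in its leaf \cite{CF2}. A holomorphic Poisson structure is integrable if and only if its real part is \cite{LSX}.
\end{enumerate}

\begin{lemma}\label{lem:AdoLie}
If $L$ has a faithful finite module, then it is generically integrable.
\end{lemma}

\begin{proof}
A basis of the module gives an embedding of $L$ in $\Der_\C(K)\ltimes\mathfrak{gl}_m(K)$. On a small model $X$, this exhibits $L$ as a subalgebroid of the Lie algebroid of the groupoid $X\times\mathrm{GL}_m(\C)\times X$. Now apply \ref{I1}.
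\end{proof}

\section{Effaceable classes and the construction of faithful modules}\label{sec:efface}

The task of this section is to prove the positive statements. We first deal with the foliation, and then with the isotropy.

\subsection{Effaceable cohomology classes}

Let $V$ be locally finite. A class in $H^i(L,V)$ is \emph{effaceable} if it vanishes in $H^i(L,V')$ for some locally finite $V'\supseteq V$. If $V$ is finite, $V'$ may then be taken finite. We say that $L$ satisfies $(E_i)$ if all classes of degree $i$ with finite coefficients are effaceable.

\begin{lemma}\label{lem:efface}
The following assertions hold.
\begin{enumerate}[label=(\alph*)]
\item Morphisms of locally finite modules send effaceable classes to effaceable classes. In particular, $(E_i)$ extends to locally finite coefficients.
\item Every $L$ satisfies $(E_1)$.
\item Suppose that $L$ satisfies $(E_i)$ for all $i\geq1$. Then all the maps $\kappa^i$ are bijective. Moreover, for finite modules $M,N$ and $i\geq1$, each class in $H^i(L,M\otimes N)$ vanishes in $H^i(L,M\otimes N')$ for some finite $N'\supseteq N$.
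\end{enumerate}
\end{lemma}

\begin{proof}
For (a), push out the effacing inclusion. For (b), a class of degree one vanishes in the extension of $K$ by $V$ that it defines.

We prove (c) by induction on $i$, the map $\kappa^0$ being bijective. A class $\alpha\in H^i(L,V)$ vanishes in a finite $V'\supseteq V$. It thus comes from $H^{i-1}(L,V'/V)$, and so lies in the image of $\kappa^i$. A Yoneda class $e$ vanishes in the first middle term $V'$ of a sequence representing it, so it is the coboundary of some $e'\in\Ext^{i-1}_{\cU^\circ}(K,V'/V)$. If $\kappa^i(e)=0$, then $\kappa^{i-1}(e')$ lifts to $V'$. By induction $e'$ lifts too, whence $e=0$.

Finally, since $M\otimes-$ and $M^*\otimes-$ are exact and adjoint, we obtain $H^i(L,M\otimes N)\cong\Ext^i_{\cU^\circ}(M^*,N)$, naturally in $N$. Take for $N'$ the first middle term of a sequence representing the given class.
\end{proof}

\subsection{Pull-backs of foliations}

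The following proof adapts that of \cite[\S2]{Beilinson} to a foliated base.

\begin{proposition}\label{prop:fibration}
A foliation $\cF$ with $\tau(\cF)\leq1$ satisfies $(E_i)$ for all $i\geq1$.
\end{proposition}

\begin{proof}
In rank at most one there is no cohomology above degree one, and Lemma \ref{lem:efface}(b) applies. By \S\ref{ssec:rank} and induction on the transcendence degree, we may assume that $K$ is finite over a simple transcendental extension $K_1(x)$, and that $\cF$ is the pull-back of a foliation $\cF_1$ on $K_1$ which satisfies every $(E_i)$.

Extend the elements of $\cF_1$ to $K$ so that they kill $x$. They commute with $\partial=d/dx$, and $\cF=(K\otimes_{K_1}\cF_1)\oplus K\partial$. A finite $\cF$-module $V$ is thus an $\cF_1$-module with an endomorphism $\nabla_\partial$. Denote its kernel by $V^\partial$ and its cokernel by $V_\partial$. The cochain complex of $\cF$ is the shifted cone of $\nabla_\partial$ on the cochain complex of $\cF_1$, so there is a natural exact sequence
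\begin{equation}\label{eq:Leray}
H^i(\cF_1,V^\partial)\longrightarrow H^i(\cF,V)\longrightarrow H^{i-1}(\cF_1,V_\partial)\longrightarrow H^{i+1}(\cF_1,V^\partial).
\end{equation}

The $\cF_1$-module $V^\partial$ is finite, being the solution space of a linear differential system over $K_1(x)$. The module $V_\partial$ is locally finite. To see this, fix $m\in V$ and a basis of $V$ over $K_1(x)$. For a suitable $h\in K_1[x]$, the $K_1[x,h^{-1}]$-span $V_0$ of this basis contains $m$ and is stable under $\partial$ and $\cF_1$. A connection on an affine curve has finite-dimensional de Rham cohomology (see \cite[Chapter 1]{Bjork}). Hence the image of $V_0/\nabla_\partial V_0$ in $V_\partial$ is a finite submodule containing the class of $m$.

\smallskip
\emph{Step 1. Let $M$ be a finite $\cF_1$-module and let $i\geq1$. Each class in $H^i(\cF_1,M\otimes V^\partial)$ is killed by some inclusion $V\subseteq V'$ of finite $\cF$-modules.}

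By Lemma \ref{lem:efface}(c), the class is killed by an inclusion $V^\partial\subseteq N'$ of finite $\cF_1$-modules. Let $V'$ be the push-out of $V\leftarrow K\otimes_{K_1}V^\partial\hookrightarrow K\otimes_{K_1}N'$. Then $V\to V'$ is injective, and $V^\partial\to (V')^\partial$ factors through $N'$.

\smallskip
\emph{Step 2. Each morphism $j\colon M\to V_\partial$ from a finite $\cF_1$-module is killed by some inclusion $V\subseteq V'$ of finite $\cF$-modules.}

Apply \eqref{eq:Leray} to $M^*\otimes_{K_1}V$. The obstruction to lifting $j\in H^0(\cF_1,M^*\otimes V_\partial)$ to $H^1(\cF,M^*\otimes_{K_1} V)$ lies in $H^2(\cF_1,M^*\otimes V^\partial)$. By Step 1 it vanishes after enlarging $V$. A lift defines an extension
\[
0\longrightarrow V\longrightarrow V'\longrightarrow K\otimes_{K_1}M\longrightarrow0
\]
whose connecting map $(K\otimes_{K_1}M)^\partial\to V_\partial$ restricts to $\pm j$ on $M$. Hence $j$ becomes zero in $V'_\partial$.

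\smallskip
Now take $\alpha\in H^i(\cF,V)$ with $i\geq1$. Its image in $H^{i-1}(\cF_1,V_\partial)$ comes from a finite submodule of $V_\partial$, so by Step 2 it vanishes after enlarging $V$. Then $\alpha$ comes from $H^i(\cF_1,V^\partial)$, and Step 1 with $M=K_1$ effaces it.
\end{proof}

\subsection{From the foliation to the Lie-Rinehart algebra}

By an \emph{ideal} of $L$ we mean a $K$-subspace $\fa\subseteq\fg$ with $[L,\fa]\subseteq\fa$. Filtering cochains as for Lie algebras gives the Hochschild-Serre spectral sequence $H^p(L/\fa,H^q(\fa,V))\Rightarrow H^{p+q}(L,V)$; compare \cite[\S7.4]{Mackenzie}.

\begin{lemma}\label{lem:cocycle}
Let $\fa$ be an abelian ideal such that $L/\fa$ satisfies $(E_2)$. There are a finite $L/\fa$-module $N\supseteq\fa$ and an extension of $L$-modules $0\to N\to E\to K\to0$ such that $\nabla_ae=a$ for all $a\in\fa$ and all $e\in E$ lying over $1$.
\end{lemma}

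\begin{proof}
Let $\theta_0\colon L\to\fa$ be a linear projection. Then $d\theta_0$ vanishes when one argument lies in $\fa$, so it is a $2$-cocycle of $L/\fa$. By hypothesis $d\theta_0=d\theta_1$ for some finite $N\supseteq\fa$ and some $\theta_1\colon L/\fa\to N$. Thus $\theta=\theta_0-\theta_1$ is a $1$-cocycle of $L$ which restricts to the identity on $\fa$. Take $E=N\oplus Ke$ with $\nabla_\xi e=\theta(\xi)$.
\end{proof}

\begin{proposition}\label{prop:Ado}
If $\cF$ satisfies $(E_2)$, then every $L$ with foliation $\cF$ satisfies $(E_2)$ and has a faithful finite module.
\end{proposition}

\begin{proof}
We prove $(E_2)$ by induction on $\dim\fg$. Let $V$ be finite. If $\fg$ is zero or semisimple, then $H^1(\fg,V)=H^2(\fg,V)=0$ by Whitehead's lemmas. So $H^2(\cF,V^\fg)\to H^2(L,V)$ is onto, and Lemma \ref{lem:efface}(a) applies.

Otherwise, the radical of $\fg$ is non-zero. It is an ideal of $L$, because it is the orthogonal of $[\fg,\fg]$ for the Killing form, which is $L$-invariant. The last non-zero term $\fa$ of its derived series is then an abelian ideal. By induction, Lemma \ref{lem:cocycle} applies to $\fa$. Let $\epsilon\in E^*$ be the projection onto $K$, and consider
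\[
\cP=\Sym_K(E^*)/(\epsilon-1).
\]
This is a locally finite $L$-module containing $K$. It is the algebra of polynomial functions on the affine space $\epsilon^{-1}(1)$, on which $\fa$ acts faithfully by constant vector fields. As a module over $S=\Sym_K(\fa)$, it is therefore a direct sum of copies of $\Sym_K(\fa^*)$, the injective hull of the trivial module. Consequently $H^q(\fa,V\otimes\cP)=\Ext^q_S(V^*,\cP)=0$ for $q>0$, and
\[
H^2\big(L/\fa,(V\otimes\cP)^\fa\big)\longrightarrow H^2(L,V\otimes\cP)
\]
is bijective. All classes on the left are effaceable by induction. Since $V\subseteq V\otimes\cP$, this proves $(E_2)$ for $L$.

In particular, Lemma \ref{lem:cocycle} can now be applied to the centre of $\fg$. Let $E$ be the resulting module. An element of $L$ which acts as zero on $K$ lies in $\fg$. If it also acts as zero on $\fg$ it is central, and if it also acts as zero on $E$ it vanishes. Thus $K\oplus\fg\oplus E$ is faithful.
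\end{proof}

\section{Periods along transcendental leaves}\label{sec:periods}

In this section we construct leafwise forms with periods that cannot be destroyed by removing a hypersurface. Two notions will be used throughout.

A holomorphic function $g$ on a foliated manifold is \emph{leafwise reduced} at $q$ if the germ at $q$ of its restriction to the plaque through $q$ is non-zero and has no multiple factor. For a connected manifold $M$, a class in $H_r(M,\Z)$ is \emph{inessential} if its image in the group homology $H_r(\pi_1(M),\Z)$ is zero. By Hopf's theorem \cite[II.5]{Brown}, the inessential classes of degree two are those represented by maps $S^2\to M$.

\subsection{Residue tori}\label{ssec:tori}

We work near the origin of $\C^s\times\C^r$, with $r\geq2$, foliated by the fibres of the projection $c=(c_1,\dots,c_s)$ onto $\C^s$. For a subset $B$ we write $B_t=B\cap c^{-1}(t)$. Let $x_1,\dots,x_r$ be holomorphic germs which vanish at the origin and have independent differentials there. Let $\Sigma$ be their common zero set, and assume that the Jacobian of $c|_\Sigma$ is not identically zero. Let $f$ be a quotient of holomorphic germs whose denominator does not vanish identically on $\Sigma$, and set
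\begin{equation}\label{eq:form}
\varpi=f\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_r}{x_r}.
\end{equation}

\begin{proposition}\label{prop:tori}
Let $g$ be leafwise reduced at the origin, and assume that $D=\{g=0\}$ contains the zeros of the $x_i$ and of the denominator of $f$. There are an arbitrarily small neighbourhood $B$ of the origin, a connected neighbourhood $\Sigma_0\subseteq B$ of the origin in $\Sigma$, and a proper analytic subset $Z\subset\Sigma_0$ with the following property. If $\sigma,\sigma'\in\Sigma_0\setminus Z$ and $c(\sigma)=c(\sigma')=t$, then there is an inessential class $\gamma\in H_r(B_t\setminus D,\Z)$ such that
\begin{equation}\label{eq:period}
\int_\gamma\varpi=(2\pi i)^r\big(f(\sigma')-f(\sigma)\big).
\end{equation}
This formula persists when a cycle representing $\gamma$ is translated to nearby plaques and $\sigma,\sigma'$ are moved along $\Sigma$ accordingly.
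\end{proposition}

\begin{proof}
Take $B$ and $\vartheta$ as in Proposition \ref{prop:Lefschetz}, so that $\pi_1(B_t\setminus D)\to\pi_1(B\setminus D)$ is bijective when $\vartheta(t)\neq0$. Let $Y_j=\{x_1=\dots=x_j=0\}$, so that $Y_0$ is the ambient space and $Y_r=\Sigma$. Starting from $g_0=g$, define germs $g_j$ on $Y_{j-1}$ by
\[
g_{j-1}|_{Y_{j-1}}=x_j^{m_j}g_j,\qquad g_j|_{Y_j}\not\equiv0\qquad(1\leq j\leq r).
\]
Choose $\Sigma_0$ so small that all these germs are defined along it. Let $Z$ be the union of the zero sets in $\Sigma_0$ of $g_r$, of $\vartheta\circ c$, of the denominator of $f$ and of the Jacobian of $c|_\Sigma$.

The set $\Sigma_0\setminus Z$ is connected, so it contains a path $(\sigma_\ell)_{0\leq\ell\leq1}$ from $\sigma$ to $\sigma'$. At each point of this path, $(c,x)$ is a coordinate system. Hence there is a continuous family of holomorphic maps $\phi_\ell$, from a fixed small polydisc of $\C^r$ to $B$, such that $\phi_\ell(0)=\sigma_\ell$, the map $c\circ\phi_\ell$ is constant, and $x\circ\phi_\ell=\mathrm{id}$. We may assume that $f\circ\phi_\ell$ is holomorphic. Let $T_\ell$ be the image under $\phi_\ell$ of the torus $\{|x_j|=\epsilon_j\text{ for all }j\}$.

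The radii can be chosen so that every $T_\ell$ avoids $D$. Indeed, $g_r$ has no zero on the path. So for small $\epsilon_r$, the function $g_{r-1}$ has no zero on the compact family of circles $|x_r|=\epsilon_r$ in $Y_{r-1}$. Then for small $\epsilon_{r-1}$, the function $g_{r-2}$ has no zero on the resulting family of $2$-tori in $Y_{r-2}$, and we continue in this way down to $g_0$.

Thus $T_0$ and $T_1$ lie in $B_t\setminus D$ and are homotopic in $B\setminus D$. The class $\gamma=[T_1]-[T_0]$ therefore vanishes in $H_r(\pi_1(B\setminus D),\Z)$. As the two fundamental groups agree, $\gamma$ is inessential. Equation \eqref{eq:period} is Cauchy's formula. For the last claim, translate the compact chain which joins the given cycle to $T_1-T_0$, and note that the translated tori are close, hence homotopic, to the tori with the same radii around the moved points.
\end{proof}

A tangency of order five gives periods which are dense in some direction.

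\begin{lemma}\label{lem:five}
Suppose that $\Sigma$ has coordinates $(v,c_2,\dots,c_s)$ in which $c_1=v^5$, and let $\nu=e^{2\pi i/5}$ act by multiplication on $v$. Let $\psi$ be the product of $v^m$ and a unit, where $m\in\Z$ is prime to $5$. For almost all $\sigma$ near the origin, the numbers $\psi(\nu^j\sigma)-\psi(\sigma)$, $1\leq j\leq4$, generate a non-discrete subgroup of $\C$.
\end{lemma}

\begin{proof}
The numbers $\nu^{jm}-1$, $1\leq j\leq4$, are linearly independent over $\Z$. Comparing leading terms in $v$, we see that no non-trivial integral combination of the four functions vanishes identically. Off a countable union of proper analytic subsets, their values therefore generate a group of rank four. A discrete subgroup of $\C$ has rank at most two.
\end{proof}

\subsection{Leafwise reduced points of algebraic hypersurfaces}\label{ssec:reduced}

Let $\cF$ be a purely transcendental foliation of rank $r\geq2$ on $K$. Choose a transcendence basis $y_1,\dots,y_r,z_1,\dots,z_s$ such that $\cF$ has a basis $\partial_1,\dots,\partial_r$ with $\partial_iy_j=\delta_{ij}$. Then $s\geq1$, and the $\partial_i$ commute. Fix a model $X$ on which the $\partial_i$ are regular and $(y,z)\colon X\to\C^{r+s}$ is \'etale. Fix also a countable algebraically closed subfield $k\subset\C$ over which these data are defined. For $a=(b,e)\in T:=\C^r\times\C^s$, set
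\[
h_a(z)=z_1+e_2z_2+\dots+e_sz_s-e_1,\qquad W_a=\{y=b,\ h_a(z)=0\}\subset X.
\]
The point of the next statement is that $W_a$ is chosen before $g$.

\begin{proposition}\label{prop:reduced}
Assume that the coordinates of $a$ are algebraically independent over $k$. Then every non-zero square-free polynomial $g\in\C[y,z]$ is leafwise reduced at some point of $W_a$.
\end{proposition}

\begin{proof}
Suppose that $g$ is leafwise reduced at no point of $W_a$. We shall cover an open subset of $X$ by algebraic subvarieties of positive dimension tangent to $\cF$.

\smallskip
\emph{Step 1. Spreading out.}
Let $T'$ be the Zariski closure over $k$ of the point $(a,g)$ in the product of $T$ with the space of polynomials of degree at most $\deg g$. It is irreducible and dominates $T$. Almost all of its points are conjugate to $(a,g)$ under $\mathrm{Aut}(\C/k)$. A convergent power series is square-free if and only if it is so as a formal series. Hence leafwise reducedness at $q$ is an algebraic property of the Taylor series with coefficients $\partial^Ig(q)/I!$, and it is preserved by conjugating $g$ and $q$ together. So almost all points of $T'$ are counterexamples of the same kind.

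Replace $T'$ by a dense affine open subset which is smooth over $T$. Let $\cX=X\times T'$, with the foliation $\cF$ along the first factor, and let $G$ be the tautological function on $\cX$. The variety $\{(q,a):q\in W_a\}\cong X\times\C^{s-1}$ is smooth over both $X$ and $T$. Let $\cW\subset\cX$ be a component of its pull-back to $T'$. It has codimension $r+1$ and is smooth over both $X$ and $T'$, so it dominates them. At almost all points of $\cW$, the function $G$ is not leafwise reduced. At such a point, the plaque meets the proper algebraic subset
\[
\cY=\{G=\partial_1G=\dots=\partial_rG=0\}
\]
in a germ of dimension at least $r-1$.

\smallskip
\emph{Step 2. A larger subvariety inside the saturation of $\cW$.}
Let $\cW_0$ be a small connected analytic open subset of $\cW$. For a point of $\cX$ near $\cW_0$, let $\tilde z\in\C^s$ be the value of $z$ at the point of its plaque where $y=b$. This holomorphic function is constant on plaques and depends only on the point of $X$ and on $b$. The plaques through $\cW_0$ fill the smooth analytic hypersurface
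\[
\cH=\{\Phi=0\},\qquad \Phi=\tilde z_1+e_2\tilde z_2+\dots+e_s\tilde z_s-e_1.
\]
Let $\rho\colon\cH\to\cW_0$ be the projection along the plaques.

The analytic set $\cY\cap\cH$ has countably many irreducible components. One of them, say $\cA$, therefore meets the fibre of $\rho$ at $q$ in a germ of dimension at least $r-1$, for all $q$ in a subset of $\cW_0$ which is not null. It follows that $\cA\supseteq\cW_0$. By Sard's theorem, applied to a stratification of $\cA$, almost all fibres of $\rho|_\cA$ have dimension at most $\dim\cA-\dim\cW$. Hence
\[
\dim\cA\geq\dim\cW+r-1=\dim\cX-2.
\]

Let $\cS$ be an irreducible component of $\cY$ containing $\cA$. It contains $\cW$, so it dominates $X$ and $T'$. Suppose that $\cS$ is a hypersurface. Since the general polynomial of the family is square-free, $dG$ does not vanish at a general point of $\cS$. The equations $\partial_iG=0$ then say that the $\partial_i$ are tangent to $\cS$. Thus $\cS$ is a union of plaques and contains $\cH$, and in this case we replace $\cA$ by $\cH$. In either case, since $r\geq2$, we have
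\[
\cW_0\subseteq\cA\subseteq\cS\cap\cH,\qquad \dim\cA=\dim\cS>\dim\cW.
\]

\smallskip
\emph{Step 3. The map $\rho$ is algebraic on $\cS$.}
The analytic set $\cA$ is irreducible and maps onto $\cW_0$. So it contains a non-empty analytic open subset $\cA^\circ$ of the smooth locus of $\cS$ on which $\rho$ is a submersion. Along $\cA^\circ$ we then have
\[
T\cS+\cF=T\cH=\mathrm{Ker}(d\Phi).
\]
The left-hand side is algebraic, so it is an algebraic field of hyperplanes over a dense Zariski open subset of $\cS$.

Lift the vector fields $\partial/\partial e_j$ on $T$ to algebraic vector fields $E_j$ on $T'$, and regard them as vector fields on $\cX$. They kill $\tilde z$, whence $E_1\Phi=-1$ and $E_j\Phi=\tilde z_j$ for $j\geq2$. Along $\cA^\circ$, therefore, $\tilde z_j$ is the unique scalar for which
\[
E_j+\tilde z_jE_1\in T\cS+\cF\qquad(2\leq j\leq s).
\]
This shows that $\tilde z_2,\dots,\tilde z_s$ are restrictions of rational functions on $\cS$. The same holds for $\tilde z_1$, because $\Phi=0$.

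After shrinking $\cA^\circ$, the fibres of $\rho|_{\cA^\circ}$ are thus open pieces of the fibres of a rational map $\cS\dashrightarrow\C^s\times T'$. They have positive dimension and lie in plaques. Consequently, through each point of the image of $\cA^\circ$ in $X$ there passes an algebraic subvariety of positive dimension tangent to $\cF$. As $\cS$ dominates $X$, this image has non-empty interior and so contains very general points. This contradicts the assumption that $\cF$ is purely transcendental.
\end{proof}

\subsection{A form with persistent periods}

We now place a tangency of order five along $W_a$.

\begin{proposition}\label{prop:form}
Let $\cF$ be purely transcendental of rank $r\geq2$. There is a form $\varpi\in\bigwedge^r\cF^*$ with the following property. In every model $U$ on which $\cF$ and $\varpi$ are regular, some leaf contains a connected open set $M$ such that the integrals of $\varpi$ over the inessential classes of $H_r(M,\Z)$ form a non-discrete subgroup of $\C$.
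\end{proposition}

\begin{proof}
Fix $X$ as in \S\ref{ssec:reduced} and $a=(b,e)$ as in Proposition \ref{prop:reduced}. Put $h=h_a(z)$, $u=y_r-b_r$ and
\[
x_i=y_i-b_i\quad(i<r),\qquad x_r=\sum_{j=0}^5\frac{(-u)^j}{j!}\,\partial_r^jh\;-\;u^5.
\]
Let $\varpi$ be the restriction to $\cF$ of the form \eqref{eq:form} with $f=u$.

Let $q$ be any point of $W_a$. Let $c_1,\dots,c_s$ be the holomorphic functions near $q$ which are constant on plaques and agree on $\{y=b\}$ with $h,z_2-z_2(q),\dots,z_s-z_s(q)$. Then $(c,y-b)$ is a coordinate system centred at $q$, in which $\partial_i=\partial/\partial y_i$. On $\{x_1=\dots=x_{r-1}=0\}$, Taylor's formula in the variable $u$ gives
\[
x_r=c_1-u^5+O(u^6).
\]
Hence the $x_i$ have independent differentials at $q$. Their common zero set $\Sigma$ has coordinates $(u,c_2,\dots,c_s)$, and on it $c_1=v^5$ with $v=u\,(1+O(u))$. So we are in the situation of \S\ref{ssec:tori} and of Lemma \ref{lem:five}, at every point of $W_a$.

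Given $U$, which we may assume to lie in $X$, choose a square-free $g\in\C[y,z]$ whose zero set in $X$ contains $X\setminus U$ and $\{x_1\cdots x_r=0\}$. By Proposition \ref{prop:reduced}, $g$ is leafwise reduced at some $q\in W_a$. Apply Proposition \ref{prop:tori} at this point. For almost all $\sigma$ near $q$, the five points $\nu^j\sigma$ lie outside $Z$, and they lie on one plaque $B_t$. Equation \eqref{eq:period} and Lemma \ref{lem:five}, with $\psi=u$, give the result for $M=B_t\setminus D$.
\end{proof}

\section{The main theorems}\label{sec:main}

We can now prove the results announced in the Introduction.

\subsection{The theorems of Ado and Lie over a function field}

We shall use the following standard construction twice. Let $\cF$ be the pull-back of $\cF'$ along $K'\subseteq K$, and let $U$ be a model of $K$ which maps to a model of $K'$. A closed point of the generic fibre spreads out to a locally closed subvariety $U''\subseteq U$ which is finite and \'etale over a model $U'$ of $K'$. We call $U''$ a \emph{multisection}. The pull-back of $\cF'$ to $U''$ is tangent to $\cF$.

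\begin{theorem}\label{thm:main}
Let $\cF$ be a foliation on a function field $K$.
\begin{enumerate}[label=(\roman*)]
\item If $\tau(\cF)\leq 1$, then every $L$ with foliation $\cF$ has a faithful finite module, $\what\zeta$ is surjective, and $L$ is generically integrable.
\item If $\tau(\cF)=2$, then there is an $L$ with foliation $\cF$ and one-dimensional isotropy which is not generically integrable. Its isotropy acts as zero on every finite module, and $\what\zeta$ is not surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), combine Propositions \ref{prop:fibration}, \ref{prop:Ado} and \ref{prop:onto} with Lemma \ref{lem:AdoLie}.

For (ii), write $\cF$ as the pull-back of a purely transcendental foliation $\cF'$ of rank two. The form of Proposition \ref{prop:form} is closed, being of top degree on $\cF'$. Let $\varpi$ be its pull-back to $\cF$, and let $L=\cF\oplus K$ with the bracket
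\[
[(\xi,a),(\eta,b)]=\big([\xi,\eta],\ \xi(b)-\eta(a)+\varpi(\xi,\eta)\big).
\]
Let $U$ be any small model of $K$, and choose a multisection $U''\to U'$. Take $M\subset U'$ as in Proposition \ref{prop:form}. By Hopf's theorem, the integrals of the form over the $2$-spheres in $M$ make up a non-discrete group. A component $M''$ of the preimage of $M$ in $U''$ is a covering of $M$, so these spheres lift to it. Moreover, $M''$ lies in a leaf of $\cF$. By \ref{I3} and \ref{I2}, $L$ is not integrable over $U$.

Thus $L$ is not generically integrable, and by Lemma \ref{lem:AdoLie} it has no faithful finite module. If the isotropy acted non-trivially on a finite module $V$, then $K\oplus V$ would be faithful. The last assertion follows from Proposition \ref{prop:onto}.
\end{proof}

\subsection{The cohomology of the finite dual}

\begin{theorem}\label{thm:cohomology}
Let $\cF$ be a foliation on $K$, and put $r=\tau(\cF)$. If $r\leq1$, all the maps $\kappa^i\colon\Ext^i_{\cU^\circ}(K,V)\to H^i(\cF,V)$ are bijective. If $r\geq2$, the map $\kappa^r\colon\Ext^r_{\cU^\circ}(K,K)\to H^r(\cF,K)$ is not surjective.
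\end{theorem}

\begin{proof}
The first claim is Proposition \ref{prop:fibration} together with Lemma \ref{lem:efface}(c).

Let $r\geq2$, and assume first that $\cF$ is purely transcendental. Suppose that the class of the form $\varpi$ of Proposition \ref{prop:form} comes from an exact sequence of finite modules
\begin{equation}\label{eq:Yoneda}
0\longrightarrow K\longrightarrow V_1\longrightarrow\cdots\longrightarrow V_r\longrightarrow K\longrightarrow0.
\end{equation}
On a small model $U$, this extends to an exact sequence of vector bundles with flat $\cF$-connections, whose class is still $[\varpi]$. Restrict it to the set $M$ given by Proposition \ref{prop:form}. By the holomorphic Poincar\'e lemma, horizontal sections form an exact sequence of local systems whose class in $H^r(M,\C)$ is $\pm[\varpi]$. Being the class of an extension of representations of $\pi_1(M)$, it comes from $H^r(\pi_1(M),\C)$. Hence $\varpi$ has integral zero over every inessential class, which is a contradiction.

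In general, $\cF$ is the pull-back of a purely transcendental $\cF'$ on $K'$. Let $\varpi$ be the form just considered for $\cF'$, and suppose that its pull-back is the class of a sequence \eqref{eq:Yoneda}. Restricting to a multisection, we find that $[\varpi]$ is the class of such a sequence over a finite extension $K''$ of $K'$. Regard this as a sequence of finite $\cF'$-modules over $K'$. Pull it back along $K'\to K''$, and push it out along the trace $K''\to K'$ divided by the degree. The resulting sequence has class $[\varpi]\in H^r(\cF',K')$, and we have just excluded this.
\end{proof}

\subsection{A polynomial Poisson structure which is nowhere integrable}

\begin{theorem}\label{thm:poisson}
The cotangent Lie algebroid of the Poisson structure $\Pi_\lambda$ of \eqref{eq:poisson} is generically integrable if and only if $\lambda\in\Q$.
\end{theorem}

\begin{proof}
Write $\partial_1=x\partial_x+\partial_z$ and $\partial_2=y\partial_y+\lambda\partial_z$. These commute, so $\Pi_\lambda$ is a Poisson structure, and its foliation is the foliation $\cF_\lambda$ of Example \ref{ex:log}. For $\lambda\in\Q$, Theorem \ref{thm:main}(i) applies.

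Let $\lambda\notin\Q$. We work near $q=(1,1,0)$, where the plaques are the fibres of $c=z-\log x-\lambda\log y$. Put $u=x-1$, $x_1=y-1$ and $x_2=z-p(x)$. Since $xp'(x)=1-u^4$, we have $\partial_1x_1=0$, $\partial_2x_1=y$ and $\partial_1x_2=u^4$. Up to sign, the symplectic form of the leaves is therefore the form $\varpi$ of \eqref{eq:form} with $f=1/(yu^4)$. On the curve $\Sigma=\{x_1=x_2=0\}$ we have $dc=-u^4\,du/x$. Hence $c=v^5$ on $\Sigma$, where $v$ is $u$ times a unit, and
\[
\psi:=\frac{d(f|_\Sigma)}{dc}=4x\,u^{-9}.
\]

Let $U\subseteq\C^3$ be a non-empty Zariski open set. Choose a square-free polynomial $g$ which vanishes off $U$ and is divisible by $xyux_1x_2$. We claim that $g$ is leafwise reduced at $q$. Otherwise, some component $S$ of $\{g=\partial_1g=\partial_2g=0\}$ contains a curve germ at $q$ lying in the plaque. If $S$ is a curve, it is tangent to $\cF_\lambda$. If $S$ is a surface, it is a union of plaques off $\{xy=0\}$, because $g$ is square-free, and the algebraic curves on it through $q$ are tangent to $\cF_\lambda$. Both cases are excluded by Example \ref{ex:log}.

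By Proposition \ref{prop:tori} and Hopf's theorem, for almost all $\sigma\in\Sigma$ near $q$ the plaque of $\sigma$ contains $2$-spheres which avoid $\{g=0\}$ and over which $\varpi$ has the integrals $-4\pi^2(f(\nu^j\sigma)-f(\sigma))$, $1\leq j\leq4$. The same formula holds on nearby plaques. The leafwise symplectic form of the real part of $\Pi_\lambda$ is a constant multiple of $\mathrm{Re}\,\varpi$. By \ref{I4}, its monodromy group over $\{g\neq0\}$ along this plaque contains, up to a common non-zero factor, the covectors
\[
\mathrm{Re}\Big(\big(\psi(\nu^j\sigma)-\psi(\sigma)\big)\,dc\Big),\qquad1\leq j\leq4.
\]
By Lemma \ref{lem:five} with $m=-9$, these generate a non-discrete group for almost all $\sigma$. By \ref{I2}, $\Pi_\lambda$ is not integrable over $\{g\neq0\}$, and hence not over $U$.
\end{proof}

\begin{remark}
We close with what is and what is not proved in higher transcendental rank. Take the product of the cotangent Lie algebroid of $\Pi_\lambda$, for $\lambda\notin\Q$, with copies of the foliation of the plane spanned by $\partial_x+y\partial_y$. Every dense Zariski open subset of the product meets some slice $\C^3\times\{\mathrm{point}\}$ in a dense open set, and the spheres in that slice again give non-discrete monodromy. So the generic theorems of Ado and Lie have counterexamples for every value $\tau\geq2$. However, for a \emph{given} foliation with $\tau\geq3$ our construction produces a class of degree $\tau$ only. This is enough for Theorem \ref{thm:cohomology}, but we do not decide which of these foliations satisfy $(E_2)$.
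\end{remark}

\appendix

\section{Fundamental groups of complements of hypersurface germs}\label{sec:Lefschetz}

This appendix proves the Lefschetz theorem used in \S\ref{ssec:tori}. It belongs to the circle of ideas of Zariski, van Kampen \cite{vK} and Hamm and L\^e \cite{HL}. Our plaques are not in general position, so we give a proof under the sole hypothesis of reducedness.

\subsection{The presentation of Zariski and van Kampen}

Let $N$ be a polydisc and let $\DD\subset\C$ be a disc. Let $P$ be a monic polynomial with coefficients holomorphic on $N$, whose roots lie in a fixed smaller concentric disc and whose discriminant $\delta$ is not identically zero. Put $M=(N\times\DD)\setminus\{P=0\}$ and $N^*=\{\delta\neq0\}$. The part $M^*$ of $M$ over $N^*$ is a fibre bundle. A point of $\DD$ outside the smaller disc defines a constant section of $M\to N$. Thus, for $b\in N^*$, the group $\pi_1(N^*,b)$ acts on the fundamental group of the fibre $M_b$.

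\begin{lemma}\label{lem:vK}
The map $\pi_1(M_b)\to\pi_1(M)$ is surjective. Its kernel is normally generated by the elements $\alpha^{-1}\beta(\alpha)$, with $\alpha\in\pi_1(M_b)$ and $\beta\in\pi_1(N^*,b)$.
\end{lemma}

\begin{proof}
The section gives $\pi_1(M^*)=\pi_1(M_b)\rtimes\pi_1(N^*)$. Since $M\setminus M^*$ is a hypersurface, the map $\pi_1(M^*)\to\pi_1(M)$ is onto, and its kernel is normally generated by one meridian for each irreducible component. These components are the sets $(C\times\DD)\setminus\{P=0\}$, where $C$ is a component of $\{\delta=0\}$. Their meridians can therefore be chosen inside the section. Conversely, all of $\pi_1(N^*)$ dies in $\pi_1(M)$, because the section extends over the simply connected space $N$. The kernel is thus the normal closure of $\pi_1(N^*)$, and the claim follows.
\end{proof}

\subsection{The comparison with nearby plaques}

\begin{proposition}\label{prop:Lefschetz}
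Let $g(c,w)$ be a holomorphic germ at the origin of $\C^s\times\C^r$, with $r\geq2$, such that $g(0,w)$ is non-zero and square-free. Put $D=\{g=0\}$. There are arbitrarily small neighbourhoods $B=\Delta\times B'$ of the origin, which are polydiscs in suitable linear coordinates $w$, and holomorphic functions $\vartheta\not\equiv0$ on $\Delta$, such that
\[
\pi_1\big((\{t\}\times B')\setminus D\big)\longrightarrow\pi_1(B\setminus D)
\]
is bijective whenever $\vartheta(t)\neq0$.
\end{proposition}

\begin{proof}
After a linear change of the coordinates $w$, the germ $g$ is a unit times a Weierstrass polynomial $P$ in $w_r$. Since $P(0,w)$ is square-free, the discriminant $\delta(c,w_1,\dots,w_{r-1})$ of $P$ does not vanish identically on $\{c=0\}$. After a linear change of $w_1,\dots,w_{r-1}$, its zero set is therefore that of a square-free Weierstrass polynomial $Q$ in $w_{r-1}$. Let $\delta'(c,w_1,\dots,w_{r-2})\not\equiv0$ be the discriminant of $Q$. Polynomials of degree zero are allowed here, with discriminant $1$.

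Choose successively a small disc $\DD_r$, a small disc $\DD_{r-1}$ and a small polydisc $\Delta\times B''$ in the remaining variables, so that the roots of $P$ and of $Q$ stay in the discs of half the respective radii. Put $N=\Delta\times B''\times\DD_{r-1}$ and $B=N\times\DD_r$. Fix $w^0\in B''$ such that $\vartheta=\delta'(-,w^0)$ is not identically zero, and let $\vartheta(t)\neq0$.

Let $N^*=N\setminus\{\delta=0\}$, and let $N_t^*$ be its part over $t$. By Lemma \ref{lem:vK} applied to $Q$, the group $\pi_1(N^*)$ is generated by loops in the punctured disc over $(t,w^0)$. That disc lies in $N^*_t$, so $\pi_1(N_t^*)\to\pi_1(N^*)$ is onto. Now choose $b\in N_t^*$, and apply Lemma \ref{lem:vK} both to $P$ and to its restriction to $\{c=t\}$. The two groups in the statement are quotients of the fundamental group of the same fibre, by the same relations. They are therefore equal.
\end{proof}

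\begin{thebibliography}{99}

\bibitem{AM} R. Almeida and P. Molino, \emph{Suites d'Atiyah et feuilletages transversalement complets}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{300} (1985), 13--15.

\bibitem{AES} A. Ardizzoni, L. El Kaoutit and P. Saracco, \emph{Towards differentiation and integration between Hopf algebroids and Lie algebroids}, arXiv:1905.10288.

\bibitem{Artin} M. Artin, \emph{Comparaison avec la cohomologie classique: cas d'un pr\'esch\'ema lisse}, SGA 4, Expos\'e XI, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{Ayoub} J. Ayoub, \emph{Topologie feuillet\'ee et th\'eorie de Galois diff\'erentielle}, preprint.

\bibitem{Beilinson} A. A. Beilinson, \emph{On the derived category of perverse sheaves}, in: $K$-theory, Arithmetic and Geometry, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem{Bjork} J.-E. Bj\"ork, \emph{Rings of Differential Operators}, North-Holland, 1979.

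\bibitem{Brown} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{CF} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. (2) \textbf{157} (2003), 575--620.

\bibitem{CF2} M. Crainic and R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. \textbf{66} (2004), 71--137.

\bibitem{Deligne} P. Deligne, \emph{Cat\'egories tannakiennes}, in: The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, 111--195.

\bibitem{EG} L. El Kaoutit and J. G\'omez-Torrecillas, \emph{On the finite dual of a cocommutative Hopf algebroid. Application to linear differential matrix equations and Picard-Vessiot theory}, Bull. Belg. Math. Soc. Simon Stevin \textbf{28} (2021), 53--121.

\bibitem{ES} L. El Kaoutit and P. Saracco, \emph{Topological tensor product of bimodules, complete Hopf algebroids and convolution algebras}, Commun. Contemp. Math. \textbf{21} (2019). Numbering refers to the arXiv version.

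\bibitem{ES2} L. El Kaoutit and P. Saracco, \emph{Comparing topologies on linearly recursive sequences}, Ars Math. Contemp. \textbf{16} (2019), 319--329.

\bibitem{HL} H. A. Hamm and L\^e D. T., \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 317--355.

\bibitem{Hochschild} G. Hochschild, \emph{Cohomology classes of finite type and finite dimensional kernels for Lie algebras}, Amer. J. Math. \textbf{76} (1954), 763--778.

\bibitem{vK} E. R. van Kampen, \emph{On the fundamental group of an algebraic curve}, Amer. J. Math. \textbf{55} (1933), 255--260.

\bibitem{Kapranov} M. Kapranov, \emph{Free Lie algebroids and the space of paths}, Selecta Math. (N.S.) \textbf{13} (2007), 277--319.

\bibitem{LSX} C. Laurent-Gengoux, M. Sti\'enon and P. Xu, \emph{Integration of holomorphic Lie algebroids}, Math. Ann. \textbf{345} (2009), 895--923.

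\bibitem{LPT} F. Loray, J. V. Pereira and F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. \textbf{213} (2018), 1327--1380.

\bibitem{Mackenzie} K. C. H. Mackenzie, \emph{General Theory of Lie Groupoids and Lie Algebroids}, London Math. Soc. Lecture Note Ser. 213, Cambridge University Press, 2005.

\bibitem{MM} I. Moerdijk and J. Mr\v{c}un, \emph{On integrability of infinitesimal actions}, Amer. J. Math. \textbf{124} (2002), 567--593.

\bibitem{Rinehart} G. S. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

\bibitem{Zozaya} A. Zozaya, \emph{A remark on Ado's theorem for principal ideal domains}, J. Lie Theory \textbf{34} (2024), 531--540.

\end{thebibliography}

\end{document}
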